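\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\gr{\mathrm{gr}}
\def\FHN{\mathcal{F}_{\mathrm{HN}}}
\def\BdR{B_{\mathrm{dR}}}
\def\br{\mathbf{r}}

\begin{document}

\title{On the tensor product of normed isocrystals over an arbitrary local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the Harder-Narasimhan filtration of normed isocrystals can be from being compatible with tensor products. For every local field $F$, every complete non-archimedean field $K$ carrying the norms, and every tuple of ranks, we compute the largest possible error. It is zero when $F$ is $p$-adic, which recovers the theorem of Chen and Tong. In characteristic $p$ it is an explicit linear form in invariants measuring the inseparability of $K|F$. We deduce necessary and sufficient conditions for compatibility, both for norms and for lattices. The same proof gives the best constant, in all ranks, for vector bundles on a curve in characteristic $p$.
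\end{abstract}

\maketitle

\section*{introduction}

Fix a non-archimedean local field $F$ of residue characteristic $p$, a uniformizer $\pi$, and the completed maximal unramified extension $\breve F$. The Harder-Narasimhan stratification of a period space for a reductive group is obtained from the case of $\mathrm{GL}_n$ by Tannakian formalism, and for this the Harder-Narasimhan filtration has to respect tensor products. For filtered isocrystals over a $p$-adic field this is a theorem of Faltings and Totaro (\cite{Fa}, \cite{To}), on which the stratification of flag varieties in \cite{DOR} is based. On the $\BdR^+$-affine Grassmannian, lattices take the place of filtrations. There the result is due to Cornut and Peche Irissarry (\cite{Cor}, \cite{CPI}) for isocrystals of slope $0$, and to Chen and Tong (\cite{CT}) in general.

Chen and Tong derive it from a theorem on \emph{normed isocrystals}. These are isocrystals $D$ over $\breve F|F$ with a norm on $D\otimes_{\breve F}K$, where $K$ is a valued field whose ring of integers contains $\breve F$. They prove that the Harder-Narasimhan filtration $\FHN$ of such objects is compatible with tensor products if $F$ is $p$-adic, $K$ is henselian and discretely valued, and the norms are splittable.

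In this paper we drop these hypotheses and find the exact form that the theorem then takes. Passing to the completion of $K$ loses nothing, so let $K$ be any complete non-archimedean field with $\breve F\subset\cO_K$, and put $v=-\log|\cdot|$. We attach to $K$ a sequence $(\delta_i)_{i\geq1}$. If $F$ has characteristic $0$, then $\delta_i=0$. If $F$ has characteristic $p$ and $\pi\in K^p$, then $\delta_i=\infty$. In the remaining case,
\[
\delta_i=\sup\left\{v\big(\pi^{1/p^i}-y\big)\ \Big|\ y\in K\big(\pi^{1/p^{i-1}}\big)\right\}.
\]
Write $x_+=\max(x,0)$. For a tuple $\br=(r_1,\ldots,r_m)$ of positive integers put
\[
c(\br)=\frac12\sum_{i\geq1}\Big(\sum_{j=1}^m h_i(r_j)-(p-1)\Big)_+\delta_i,
\qquad
h_i(r)=\big(\min(p,\lfloor r/p^{i-1}\rfloor)-1\big)_+ ,
\]
with the convention $0\cdot\infty=0$. Let $\rho_{\max}$ denote the largest Harder-Narasimhan slope.

\begin{itheorem}[Theorem \ref{thm_main}]
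Let $D_1,\ldots,D_m$ be normed isocrystals of ranks $r_1,\ldots,r_m$. Then
\[
\rho_{\max}(D_1\otimes\cdots\otimes D_m)\leq\sum_{j=1}^m\rho_{\max}(D_j)+c(\br),
\]
and the filtrations $\FHN(\bigotimes_jD_j)$ and $\bigotimes_j\FHN(D_j)$ differ by at most $c(\br)$. For every $F$, $K$ and $\br$ the constant is the best possible, even for semi-stable $D_j$.
\end{itheorem}

It follows that $\FHN$ is compatible with tensor products if and only if the residue field of $K$ is separable over $F$. Otherwise, compatibility holds in ranks $r,s\geq2$ exactly when $r+s\leq p+1$ (Corollary \ref{cor_criterion}). For isocrystals with lattices the condition is weaker: in characteristic $p$, compatibility holds if and only if $\pi$ is not a $p$-th power modulo the \emph{square} of the maximal ideal of $\cO_K$ (Theorem \ref{thm_lattice}). Thus for $K=\BdR$ in equal characteristic, the theorem of Chen and Tong remains true for lattices and is false for norms.

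When $F$ is $p$-adic, the theorem adds to \cite{CT} only non-discrete valuations and non-splittable norms. For objects without Frobenius in characteristic $0$, such generality is available in \cite{Cor}, \cite{CM} and \cite{CY}. The substance of this paper is therefore in characteristic $p$. There, compatibility was known for normed vector spaces under a separability hypothesis (\cite[\S~5.2]{Cor}), and for weakly admissible lattices over $K=\BdR$ by Pink and Hartl (\cite{Pin}, \cite[Theorem 2.2.5]{Har}).

The closest quantitative results concern vector bundles on a curve of genus $g$ in characteristic $p$, where tensor products can destroy semi-stability (cf. \cite{Gie}). In ranks $r,s$ the error is zero if $r+s\leq p+1$ (\cite{IMP}, see also \cite{BP}). It can be estimated through the instability of Frobenius pull-backs (\cite{Lan}, \cite{MP}, \cite{Sun}), and it is at most $g$ (\cite[\S~2]{HSun}). Our argument gives its exact maximum for all ranks (Theorem \ref{thm_curve}).

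Following Ramanan-Ramanathan (\cite{RR}) and Totaro (\cite{To}), we reduce the theorem to an inequality for semi-stable tensors. Over an imperfect field such a tensor may become unstable after adjoining $\pi^{1/p^i}$, so we go up this tower one step at a time. At each step we degenerate the tensor along a Griffiths transversal filtration, in the spirit of Simpson (\cite{Sim}). The canonical connection then becomes a nilpotent operator. Long Jordan blocks of this operator cause a large error at the current step, but they leave graded pieces of small rank for the later steps. The constant $c(\br)$ comes from balancing these two effects.

The article is organized as follows. Section 1 contains preliminaries on norms, tensors and the numbers $\delta_i$. In Section 2 we prove the upper bound, and in Section 3 we show that it is optimal. Section 4 treats lattices and vector bundles on curves.

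\section{preliminaries on norms and tensors}

\subsection{Normed spaces}\label{sec_norms}
Let $k$ be a field and $K\supset k$ a complete non-archimedean field whose absolute value is trivial on $k$. It may be trivial on $K$ as well. A \emph{normed space} over $(k,K)$ is a finite dimensional $k$-vector space $V$ with an ultrametric norm on $V_K$. Morphisms are $k$-linear maps of operator norm $\leq1$, and a vector is \emph{integral} if its norm is $\leq1$. Subspaces, quotients, duals, tensor products, determinants and extensions of scalars carry their usual norms. For a $k$-basis $e_1,\ldots,e_r$ of $V$ put
\[
\deg V=-\log\|e_1\wedge\cdots\wedge e_r\|,\qquad \mu(V)=\deg V/r .
\]
We write $V(\lambda)$ for $V$ with its norm multiplied by $\exp(-\lambda)$, so that $\mu(V(\lambda))=\mu(V)+\lambda$. We use the following standard facts.
\begin{itemize}
\item[(N1)] The degree is additive in exact sequences, does not decrease along bijective morphisms, and is invariant under extension of scalars. Moreover $\mu(V^\vee)=-\mu(V)$ and $\mu(V\otimes W)=\mu(V)+\mu(W)$.
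\item[(N2)] The two natural norms on a subquotient agree. Tensor products and extensions of scalars commute with passing to subspaces and quotients, and duality exchanges these two operations. The norm on $V^\vee\otimes W$ is the operator norm.
\item[(N3)] If the $V_j$ are filtered by subspaces, then $\gr^a(\bigotimes_jV_j)$ is the orthogonal direct sum of the $\bigotimes_j\gr^{a_j}V_j$ with $\sum a_j=a$.
\end{itemize}
For splittable norms one checks them in an orthogonal basis adapted to a given flag. They extend to all norms, since every norm is a uniform limit of splittable ones (\cite[\S\S~1--2]{BE}). By (N1) and \cite[\S\S~2--3]{Cor}, Harder-Narasimhan filtrations exist. Their extreme slopes are denoted by $\mu_{\max}$ and $\mu_{\min}$.

\subsection{Semi-stable tensors}
We identify a descending $\R$-filtration $(f^{\geq a})_a$ of $V$ with the function $f(x)=\sup\{a\mid x\in f^{\geq a}\}$. Its \emph{weights} are its values on a basis which splits it. Their sum is $\deg f$ and their mean is $\mu(f)$. Any two filtrations are split by a common basis. In particular, $f\leq f'$ implies $\mu(f)\leq\mu(f')$.

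A \emph{tensor} is an element $t\in V_0\otimes\cdots\otimes V_m$, where the $V_j$ are non-zero. For a tuple $f=(f_0,\ldots,f_m)$ of filtrations of the $V_j$, put $\mu(f)=\sum_j\mu(f_j)$ and let $f(t)$ be the value of $\bigotimes_jf_j$ at $t$. In splitting bases, $f(t)$ is the minimum of $\sum_jf_j(b_j)$ over the basis tensors $b_0\otimes\cdots\otimes b_m$ which occur in $t$.

\begin{definition}
A tensor $t$ is \emph{semi-stable} if $f(t)\geq0$ implies $\mu(f)\geq0$.
\end{definition}

Only filtrations defined over $k$ are tested. The next lemma is Kempf's uniqueness argument (\cite{Kem}).

\begin{lemma}\label{lem_kempf}
Let $t\neq0$ be a tensor which is not semi-stable. There is an $f$ with $f(t)\geq0>\mu(f)$ having the following property. If $\phi_j:V_j\to V_j$ are bijections, semi-linear for one automorphism of $k$, and $\bigotimes_j\phi_j$ fixes $t$, then each $\phi_j$ preserves $f_j$.
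\end{lemma}

\begin{proof}
Let $Q(f)$ be the sum over $j$ of the mean of $(w+1)^2$, where $w$ runs through the weights of $f_j$. We minimize $Q$ subject to $f(t)\geq0$. Among the tuples split by given bases, this condition defines a polyhedral cone which depends only on the support of $t$. Only finitely many cones arise, so the minimum is attained. Two tuples are split by common bases, and $Q$ is strictly convex in the weights, so the minimizer is unique. It is therefore preserved by the $\phi_j$.

If $f'(t)\geq0>\mu(f')$, then $Q(\epsilon f')<Q(0)$ for small $\epsilon>0$. As $Q(f)\geq Q(0)+2\mu(f)$, the minimizer has $\mu(f)<0$.
\end{proof}

Suppose now that bijections $\phi_j$ as in the lemma are given and fix $t\neq0$. They may all be the identity. By a \emph{subobject} of $V_j$ we mean a $\phi_j$-stable subspace. Let $A\subset V_j$ be a non-zero proper subobject. Either $t$ lies in the tensor product in which $V_j$ is replaced by $A$, or $t$ has non-zero image in the tensor product in which $V_j$ is replaced by $V_j/A$. A tensor $t^*\in\bigotimes_jV_j^*$ obtained from $t$ by finitely many such replacements is a \emph{reduction} of $t$. It is again fixed by the $\phi_j$. By (N2), it is integral if $t$ is.

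\begin{lemma}\label{lem_reduction}
Let $d_j$ be a real function on the subobjects of $V_j$, bounded above, with $d_j(0)=0$. Define the slope of a subquotient by $\mu(B/A)=(d_j(B)-d_j(A))/\dim(B/A)$, and let $\mu_{\max}$ be the supremum of the slopes of its non-zero subobjects. If $M>\sum_j\mu_{\max}(V_j)$, then $t$ has a semi-stable reduction $t^*$ with $\sum_j\mu(V_j^*)<M$.
\end{lemma}

\begin{proof}
We use induction on $\sum\dim V_j$, for all functions $d_j$ at once. Let $s\in[-\infty,\infty)$ be the supremum of $\mu(A)-\mu(V_j)$ over all $j$ and all non-zero proper subobjects $A\subset V_j$.

Suppose $s\geq0$. Then for some $j$ there are non-zero proper $A\subset V_j$ with $\epsilon=\mu_{\max}(V_j)-\mu(A)$ arbitrarily small. We have $\mu_{\max}(A)\leq\mu_{\max}(V_j)$ and $\mu_{\max}(V_j/A)\leq\mu_{\max}(V_j)+\epsilon\dim A$. We replace $V_j$ by $A$ or by $V_j/A$ and apply the induction hypothesis.

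Suppose $s<0$. If $t$ is semi-stable, take $t^*=t$. Otherwise Lemma \ref{lem_kempf} gives filtrations $f_j$ by subobjects with $f(t)\geq0>\mu(f)$. For $\lambda\geq0$ put
\[
d_j^\lambda(A)=d_j(A)+\lambda\deg(f_j|_A),
\]
and define $\mu^\lambda$ and $s^\lambda$ accordingly. Since $f(t)\neq\mu(f)$, some $f_j$ has two distinct weights. Its first step shows that $s^\lambda>0$ for large $\lambda$. The function $s^\lambda$ is Lipschitz in $\lambda$, so it vanishes at some $\lambda>0$. For this $\lambda$,
\[
\sum_j\mu^\lambda_{\max}(V_j)=\sum_j\mu^\lambda(V_j)=\sum_j\mu(V_j)+\lambda\mu(f)<M.
\]
The first case, applied to the $d_j^\lambda$, gives a semi-stable reduction with $\sum_j\mu(V_j^*)+\lambda\mu(f^*)<M$, where $f^*$ is induced by $f$. As $f^*(t^*)\geq f(t)\geq0$, we have $\mu(f^*)\geq0$, and the lemma follows.
\end{proof}

\begin{remark}
Reductions to the semi-stable case go back to \cite{RR} and \cite{To}. For a version using induction on the ranks, see \cite[Theorem 5.6.1]{CM}.
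\end{remark}

\begin{lemma}\label{lem_invariant}
Let $t$ be an integral tensor of normed spaces which is semi-stable over the perfect closure of $k$. Then $\sum_j\mu(V_j)\geq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_kempf} and Galois descent, $t$ is semi-stable over $\bar k$. Fix $k$-bases of the $V_j$. The Hilbert-Mumford criterion gives a homogeneous polynomial $P$ of degree $d>0$ in the coordinates, invariant under $\prod_j\mathrm{SL}(V_j)$, with $P(t)\neq0$. We may take its coefficients in the prime field. Then $P(t)\in k^\times$, so $v(P(t))=0$.

After approximating the norms from below by splittable ones and enlarging $K$, we may assume that $V_{j,K}$ has an orthonormal basis. Let $g_j\in\mathrm{GL}(V_{j,K})$ send it to the fixed $k$-basis. Then $v(\det g_j)=\deg V_j$, and the coordinates of $gt$ lie in $\cO_K$. Since $P(gt)=P(t)\prod_j(\det g_j)^{d/\dim V_j}$, we get $0\leq v(P(gt))=d\sum_j\mu(V_j)$.
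\end{proof}

\subsection{The inseparability invariants}\label{sec_delta}
Let $F$ have characteristic $p$, let $k$ be $F$ or $\breve F$, and assume $\pi\notin K^p$. Put
\[
\pi_i=\pi^{1/p^i},\qquad k_i=k(\pi_i),\qquad K_i=k_i\otimes_kK=K(\pi_i).
\]
Each $K_i$ is a complete field, and $k_\infty=\bigcup k_i$ is the perfect closure of $k$. Let $\partial_i=d/d\pi_i$, a derivation of $K_i$ over $K_{i-1}$ which preserves $k_i$. Recall that $\delta_i=\sup_{y\in K_{i-1}}v(\pi_i-y)$. The pair $(k_n,K_n)$ is of the same kind as $(k,K)$, and its invariants are $\delta_{n+1},\delta_{n+2},\ldots$.

\begin{lemma}\label{lem_delta}
We have $0\leq p\delta_{i+1}\leq\delta_i<\infty$, and $v(\partial_ix)\geq v(x)-\delta_i$ for $x\in K_i$.
\end{lemma}

\begin{proof}
Taking $y=0$ gives $\delta_i\geq0$, and $\delta_i$ is finite because $K_{i-1}$ is closed in $K_i$. For $y\in K_i$ we have $y^p\in K_{i-1}$, so $p\,v(\pi_{i+1}-y)=v(\pi_i-y^p)\leq\delta_i$.

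Write $x\neq0$ as $P(\pi_i)$, with $P\in K_{i-1}[T]$ of degree $<p$. A root $\beta$ of $P$ is separable of degree $<p$ over $K_{i-1}$. All its conjugates are at the same distance from $\pi_i$, because $\pi_i$ is purely inseparable. Their mean $y$ lies in $K_{i-1}$, so $v(\pi_i-\beta)\leq v(\pi_i-y)\leq\delta_i$. Now use $\partial_ix/x=\sum_\beta(\pi_i-\beta)^{-1}$.
\end{proof}

Put $\chi(x)=\frac12(x-p+1)_+$ and
\[
\gamma(r)=\frac12\sum_{i\geq1}h_i(r)\delta_i,\qquad\textrm{so that}\qquad
c(\br)=\sum_{i\geq1}\chi\Big(\sum_jh_i(r_j)\Big)\delta_i\leq\sum_{j\geq2}\gamma(r_j).
\]
If $p^n\leq r<p^{n+1}$, then $h_i(r)$ is $p-1$ for $i\leq n$, is $\lfloor r/p^n\rfloor-1$ for $i=n+1$, and is $0$ for larger $i$. The functions $h_i$, $\gamma$ and $c$ are non-decreasing in the ranks. We write $\gamma'$ and $c'$ for the functions attached to $(k_1,K_1)$.

\begin{lemma}\label{lem_gamma}
For integers $1\leq n_0\leq n$ we have $n\big(\gamma'(n)-\gamma'(n_0)\big)\leq\frac12(n-n_0)\delta_1$.
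\end{lemma}

\begin{proof}
Since $\delta_{i+1}\leq p^{-i}\delta_1$, it suffices to prove $G(n)-G(n_0)\leq1-n_0/n$ for $G=\sum_ip^{-i}h_i$. We use induction on $n$, the case $n=1$ being trivial. Let $q$ be the power of $p$ with $q<n\leq pq$. For $q\leq x\leq pq$ we have $G(x)=G(q)+(\lfloor x/q\rfloor-1)/(pq)$. If $n_0\geq q$, this gives $G(n)-G(n_0)\leq(n-n_0)/(pq)\leq1-n_0/n$. If $n_0<q$, we add the inequalities
\[
G(q)-G(n_0)\leq1-\frac{n_0}q,\qquad
G(n)-G(q)\leq\frac{n-q}{pq^2}\leq\frac1q-\frac1n\leq\frac{n_0}q-\frac{n_0}n.\qedhere
\]
\end{proof}

\section{Harder-Narasimhan filtration of a tensor product}\label{sec_main}

\subsection{Normed isocrystals}
Let $F$ and $K$ be as in the introduction, and let $\sigma$ be the Frobenius of $\breve F|F$. A \emph{normed isocrystal} is a normed space $D$ over $(\breve F,K)$ with a $\sigma$-linear bijection $\phi$. Its subobjects are the subisocrystals with the induced norm. As in \cite[\S~2.2]{CT}, its slope is
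\[
\rho(D)=\mu(D)-\nu(D),\qquad \nu(D)=\mathrm{ord}_\pi(\det\phi)/\dim D .
\]
This defines the filtration $\FHN(D)$ and its largest slope $\rho_{\max}(D)$.

\begin{theorem}\label{thm_main}
Let $\br=(r_1,\ldots,r_m)$ be a tuple of positive integers.
\begin{enumerate}
\item Let $D_1,\ldots,D_m$ be normed isocrystals of ranks $r_1,\ldots,r_m$, and $D=\bigotimes_jD_j$. Then
\begin{equation}\label{eq_main}
\rho_{\max}(D)-\sum_j\rho_{\max}(D_j)\leq c(\br).
\end{equation}
Moreover $\big|\FHN(D)-\bigotimes_j\FHN(D_j)\big|\leq c(\br)$ on $D\setminus\{0\}$.
\item If $c(\br)<\infty$, equality holds in \eqref{eq_main} for some semi-stable $D_j$ of ranks $r_j$. If $c(\br)=\infty$, the left hand side of \eqref{eq_main} is unbounded for such $D_j$.
\end{enumerate}
\end{theorem}

Part (1) is proved in this section and part (2) in Section \ref{sec_optimal}. In \S\S~\ref{sec_connection}--\ref{sec_step} we keep the assumptions of \S~\ref{sec_delta}.

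\subsection{The canonical connection}\label{sec_connection}
For a $k$-vector space $V$, put $V'=V\otimes_kk_1$ and $\nabla=1\otimes\partial_1$. Then $\nabla^p=0$. Since $k_1[\partial_1]=\mathrm{End}_k(k_1)$, the $\nabla$-stable $k_1$-subspaces of $V'$ are those defined over $k$. For any $k_1$-subspace $A$, the Leibniz rule shows that $A_n=\sum_{i\leq n}\nabla^iA$ is a $k_1$-subspace. The subspace $A_{p-1}$ is defined over $k$.

\begin{lemma}\label{lem_connection}
Let $V$ be a normed space over $(k,K)$.
\begin{enumerate}
\item For each $k_1$-subspace $A\subset V'$, the map $\nabla$ induces a morphism $A\to(V'/A)(\delta_1)$.
\item We have $\mu_{\max}(V')\leq\mu_{\max}(V)+(p-1)\delta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem_delta}, the operator $1\otimes\partial_1$ on $V_K\otimes_KK_1$ has norm $\leq\exp(\delta_1)$. The induced map is $K_1$-linear by the Leibniz rule.

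(2) Let $A$ be the first step of the Harder-Narasimhan filtration of $V'$. The morphism of (1) for $A_{n-1}$ has image $A_n/A_{n-1}$, so $\mu_{\min}(A_n)\geq\mu_{\min}(A_{n-1})-\delta_1$. Hence $\mu_{\max}(V)\geq\mu(A_{p-1})\geq\mu(A)-(p-1)\delta_1$.
\end{proof}

An $\R$-filtration $S$ of $V'$ is \emph{transversal} if $\nabla S^{\geq a}\subset S^{\geq a-1}$ for all $a$. In that case $\nabla$ induces on $N=\gr_SV'=\bigoplus_aN^a$ a $k_1$-linear operator $\theta$ which lowers weights by $1$, and $\theta^p=0$. If $V$ is normed, the $N^a$ carry the subquotient norms. By Lemma \ref{lem_connection} (1), the maps $\theta:N^a\to N^{a-1}(\delta_1)$ are then morphisms.

Let $t$ be a tensor over $k$, and let $S=(S_j)$ be transversal filtrations of the $V'_j$ with $S(t)\geq0$. Let $\tau\in\bigotimes_jN_j$ be the class of $t$ in weight $0$. We let $\theta$ act on $\bigotimes_jN_j$ by the Leibniz rule. As $\nabla t=0$, we have $\theta\tau=0$.

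\begin{lemma}\label{lem_transversal}
If $t$ is semi-stable, then $S$ can be chosen with the following property: for every tuple $f$ of filtrations of the $N_j$ by graded $\theta$-stable subspaces, $f(\tau)\geq0$ implies $\mu(f)\geq0$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of transversal tuples $S$ with $S(t)\geq0$. It contains $S=0$. For $S\in\mathcal T$, the subspaces $\sum_{i<p}\nabla^iS_j^{\geq a}$ form a filtration $\bar S_j$ defined over $k$, and $S_j\leq\bar S_j\leq S_j+p-1$. Hence $\bar S(t)\geq0$, and
\[
0\leq\mu(\bar S)\leq\mu(S)+(m+1)(p-1).
\]
So $\mu$ is bounded below on $\mathcal T$.

A tuple $S$ split by given bases lies in $\mathcal T$ if and only if
\begin{itemize}
\item[(i)] $S_j(b')\geq S_j(b)-1$ whenever $b,b'$ are basis vectors and $b'$ occurs in $\nabla b$, and
\item[(ii)] $\sum_jS_j(b_j)\geq0$ whenever $b_0\otimes\cdots\otimes b_m$ occurs in $t$.
\end{itemize}
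As the bases vary, only finitely many systems of linear inequalities on the weights arise. Therefore $\mu$ attains its minimum on $\mathcal T$. Let $S$ be a minimizer.

Let $f$ be as in the statement, with $f(\tau)\geq0$. Choose homogeneous bases of the $N_j$ which split $f$, and lift them to bases of the $V_j'$ which split $S$. Give each basis vector $b$ the new weight $S_j(b)+\epsilon f_j(b)$. If (i) is an equality for $S$, then $b'$ occurs in $\theta b$, so $f_j(b')\geq f_j(b)$. If (ii) is an equality for $S$, then the basis tensor occurs in $\tau$, so $\sum_jf_j(b_j)\geq0$. Hence for small $\epsilon>0$ the new tuple lies in $\mathcal T$. By minimality, $\mu(S)+\epsilon\mu(f)\geq\mu(S)$.
\end{proof}

\subsection{Two auxiliary filtrations}
We shall apply Lemma \ref{lem_transversal} to two tuples $f$. The first comes from the norms. Let $u:\Z_{>0}\to\R$ be non-decreasing. For a vector $x$ of a normed space $V$ put
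\[
\Phi_u(x)=\inf_Y\big(\mu_{\max}(Y)+u(\dim Y)\big),
\]
where $Y$ runs through the quotients of $V$ in which $x$ is non-zero.

\begin{lemma}\label{lem_Phi}
\begin{enumerate}
\item $\Phi_u$ is a filtration of $V$, and $\mu(\Phi_u)\leq\mu(V)+u(\dim V)$.
\item If $\alpha:V\to W(\lambda)$ is a morphism, then $\Phi_u(\alpha x)\geq\Phi_u(x)-\lambda$, the left hand side being computed in $W$.
\item Let $t$ be a tensor of normed spaces and $\Phi=(\Phi_{u_j})_j$. Assume that $\sum_j(\mu_{\max}(Y_j)+u_j(\dim Y_j))\geq0$ for all quotients $Y_j$ of the $V_j$ such that $t$ is non-zero in $\bigotimes_jY_j$. Then $\Phi(t)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Phi_u\geq\mu_{\min}(V)+u(1)$. The set $\Phi_u^{\geq a}$ is the intersection of the kernels of the quotients $Y$ with $\mu_{\max}(Y)+u(\dim Y)<a$, so it is a subspace. Taking for $Y$ the quotients by the steps of the Harder-Narasimhan filtration, we get $\Phi_u\leq\FHN(V)+u(\dim V)$.

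(2) Let $Y$ be a quotient of $W$ in which $\alpha x\neq0$, and let $Z=V/\ker(V\to Y)$. Then $x$ is non-zero in $Z$, $\dim Z\leq\dim Y$, and $\mu_{\max}(Z)\leq\mu_{\max}(Y)+\lambda$.

(3) Suppose $\Phi(t)<0$. Expanding $t$ in splitting bases, we find $a_j$ with $\sum a_j<0$ such that $t$ is non-zero in $\bigotimes_jV_j/\Phi_{u_j}^{\geq a_j}$. The $j$-th factor embeds in a finite direct sum of quotients $Y_j$ with $\mu_{\max}(Y_j)+u_j(\dim Y_j)<a_j$. So $t$ is non-zero in one of the products $\bigotimes_jY_j$, contrary to the assumption.
\end{proof}

The second tuple comes from the Jordan decomposition of $\theta$. A \emph{block} $J$ of length $\ell(J)=\ell$ is a graded space with a basis $x,\theta x,\ldots,\theta^{\ell-1}x$, where $x$ is homogeneous and $\theta^\ell x=0$. Let $z(J)$ be the mean of its weights. Each $N_j$ is a direct sum of blocks of length $\leq p$, and we fix such a decomposition.

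\begin{lemma}\label{lem_blocks}
Let $J_0,\ldots,J_m$ be blocks of lengths $\ell_0,\ldots,\ell_m$, and $\Lambda=\sum_{j\geq1}(\ell_j-1)$. If $\theta$ kills a non-zero vector of weight $0$ in $\bigotimes_jJ_j$, then $\sum_{j\geq0}z(J_j)\geq-\chi(\Lambda)$.
\end{lemma}

\begin{proof}
Identify $\bigotimes_{j\geq1}J_j$ with $R=k_1[x_1,\ldots,x_m]/(x_1^{\ell_1},\ldots,x_m^{\ell_m})$, so that $\theta$ is multiplication by $\mathsf e=\sum x_j$.

\emph{Claim: if $y\in R$ is non-zero and homogeneous of degree $d$, and $\mathsf e^\ell y=0$, then $\ell+2d>\min(\Lambda,p-1)$.}

For $\Lambda<p$ this is the usual $\mathfrak{sl}_2$ proof of the Lefschetz property. Let $\mathsf f$ be the sum of the operators $x_j^i\mapsto i(\ell_j-i)x_j^{i-1}$ on the factors. Then $[\mathsf e,\mathsf f]$ acts in degree $d$ by $2d-\Lambda$. Take a counterexample with $d$ minimal. As $[\mathsf e^{\ell+1},\mathsf f]y$ is a multiple of $\mathsf e^\ell y$, we have $\mathsf e^{\ell+1}\mathsf fy=0$. So $\mathsf fy=0$ by minimality, and
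\[
0=\mathsf f^\ell\mathsf e^\ell y=\prod_{i=1}^\ell i(\Lambda-2d-i+1)\cdot y.
\]
This is impossible, since the integers $i$ and $\Lambda-2d-i+1$ lie between $1$ and $\Lambda$.

For general $\Lambda$, suppose $\ell+2d\leq\min(\Lambda,p-1)$. Choose a monomial $\prod x_j^{d_j}$ occurring in $y$, and integers $d_j<\ell'_j\leq\ell_j$ with $\sum(\ell'_j-1)=\ell+2d$. The image of $y$ modulo the $x_j^{\ell'_j}$ is non-zero and contradicts the case just treated. The claim is proved.

Write the given vector as $\sum_{i<\ell_0}x_0^iy_i$ with $y_i\in R$. The vanishing under $\theta=x_0+\mathsf e$ means that $\mathsf ey_0=0$ and $y_{i-1}=-\mathsf ey_i$. So $y=y_{\ell_0-1}$ is non-zero and $\mathsf e^{\ell_0}y=0$. Let $d$ be its degree. The vector has weight $0$, which means that $2\sum_jz(J_j)=\ell_0+2d-1-\Lambda$. By the claim, this is at least $\min(\Lambda,p-1)-\Lambda=-2\chi(\Lambda)$.
\end{proof}

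\subsection{Descent from $k_1$ to $k$}\label{sec_step}
Put $r_j=\dim N_j$ and $n_j^a=\dim N_j^a$. The tuple $\br=(r_1,\ldots,r_m)$ does not include $r_0$. The following lemma carries out the balancing described in the introduction.

\begin{lemma}\label{lem_balance}
There are non-decreasing functions $u_0,\ldots,u_m:\Z_{>0}\to\R$, and a real number $w(J)$ for each block $J$ of each $N_j$, with the following properties.
\begin{itemize}
\item[(a)] $c'(n_1,\ldots,n_m)\leq\sum_{j\geq0}u_j(n_j)$ whenever $1\leq n_j\leq\max_an_j^a$.
\item[(b)] $\chi\big(\sum_{j\geq1}(\ell(J_j)-1)\big)\leq\sum_{j\geq0}w(J_j)$ for all blocks $J_j$ of the $N_j$.
\item[(c)] $U+\delta_1W\leq c(\br)$, where
\[
U=\sum_{j\geq0}\frac1{r_j}\sum_an_j^a\,u_j(n_j^a),\qquad
W=\sum_{j\geq0}\frac1{r_j}\sum_{J\subset N_j}\ell(J)w(J).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $r_1\geq\cdots\geq r_m$. For $j\geq1$ put $s_j=\min(r_j,p)$ and $\bar r_j=\lfloor r_j/s_j\rfloor$. Then $h_1(r_j)=s_j-1$ and $h_{i+1}(r_j)=h_i(\bar r_j)$, so
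\[
c(\br)=\kappa\delta_1+c'(\bar\br),\qquad\textrm{where}\quad\kappa=\chi\Big(\sum_{j\geq1}(s_j-1)\Big).
\]
All $u_j$ and $w(J)$ not specified below are zero.

\emph{Case 1: $r_1<p$.} Let $b_j$ be the number of blocks of $N_j$. Then $n_j^a\leq b_j$, and each block of $N_j$ has length $\leq r_j-b_j+1$. Let $u_0$ be the constant $c'(b_1,\ldots,b_m)=\chi(\sum_{j\geq1}(b_j-1))\delta_2$, and let $w=\chi(\sum_{j\geq1}(r_j-b_j))$ on the blocks of $N_0$. Then (a) and (b) hold. Property (c) follows from $\delta_2\leq\delta_1$ and from $\chi(x)+\chi(y)\leq\chi(x+y)$ for $x,y\geq0$.

\emph{Case 2: $r_1\geq p$.} Now $2\kappa=\sum_{j\geq2}(s_j-1)$. Put
\[
I=\begin{cases}\{j\geq1\mid r_j\geq2\}&\textrm{if }m\geq2\textrm{ and }r_2\geq p\geq3,\\
\{j\geq2\mid r_j\geq2\}&\textrm{otherwise.}\end{cases}
\]
In both cases $|I|\leq2\kappa$. Let $u_0$ be the constant $c'(\bar\br)$, and let $w=\kappa$ on the blocks of $N_0$. For $j\in I$, call a block of $N_j$ \emph{short} if its length is $<s_j$, and put
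\[
u_j(n)=\big(\gamma'(n)-\gamma'(\bar r_j)\big)_+,\qquad w(J)=-\tfrac12\ \textrm{ for $J$ short}.
\]

For the first choice of $I$, (a) holds because the $h_i$ are non-decreasing and $\chi$ is non-decreasing and $\frac12$-Lipschitz. For the second choice, we use $c'(n_1,\ldots,n_m)\leq\sum_{j\geq2}\gamma'(n_j)$. It suffices to see that this is an equality at $\bar\br$. If $m=1$ or $r_2<p$, both sides vanish there. If $p=2$, it is an equality because $h_i(\bar r_j)\neq0$ forces $h_i(\bar r_1)=p-1$.

If $s$ of the blocks $J_j$ are short, then $s\leq2\kappa$. So the left hand side of (b) is at most $(\kappa-s/2)_+=\kappa-s/2$, which is the right hand side.

For (c), let $j\in I$. At most $\bar r_j$ blocks of $N_j$ are not short, and a block has dimension $\leq1$ in each weight. So at least $(n_j^a-\bar r_j)_+$ short blocks meet $N_j^a$. By Lemma \ref{lem_gamma},
\[
\sum_an_j^a\,u_j(n_j^a)\leq\frac{\delta_1}2\sum_a(n_j^a-\bar r_j)_+\leq\frac{\delta_1}2\sum_{J\subset N_j\textrm{ short}}\ell(J).
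\]
Thus the index $j$ contributes at most $0$ to $U+\delta_1W$. The index $0$ contributes $c'(\bar\br)+\kappa\delta_1=c(\br)$.
\end{proof}

For $\eta\geq0$, let $H_0(\eta)$ be the following statement: every non-zero integral tensor of normed spaces over $(k,K)$ satisfies
\[
\sum_{j\geq0}\mu_{\max}(V_j)\geq-c(\dim V_1,\ldots,\dim V_m)-\eta.
\]
Let $H_n(\eta)$ be the same statement for the pair $(k_n,K_n)$ and its own function $c$.

\begin{proposition}\label{prop_step}
Assume $H_1(\eta)$. Then every semi-stable integral tensor over $(k,K)$, with $\dim V_j=r_j$, satisfies $\sum_{j\geq0}\mu(V_j)\geq-c(\br)-\eta$. Consequently $H_0(\eta)$ holds.
\end{proposition}

\begin{proof}
The last assertion follows from the first by Lemma \ref{lem_reduction}, since $c$ is non-decreasing. Let $t$ be semi-stable and integral. Choose $S$, $N_j$ and $\tau$ by Lemma \ref{lem_transversal}, and $u_j$, $w$, $U$ and $W$ by Lemma \ref{lem_balance}.

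Filter $N_j$ by giving the whole block $J$ the weight $z(J)+w(J)$, and call this tuple $\psi$. The component of $\tau$ in any product of blocks has weight $0$ and is killed by $\theta$. So $\psi(\tau)\geq0$ by Lemma \ref{lem_blocks} and (b). Lemma \ref{lem_transversal} gives
\begin{equation}\label{eq_first}
0\leq\mu(\psi)=\mu(S)+W.
\end{equation}

Next, replace $u_0$ by $u_0+\eta$. Let $f_j$ be the graded filtration of $N_j$ which equals $\Phi_{u_j}-a\delta_1$ on $N_j^a$. It is $\theta$-stable by Lemma \ref{lem_Phi} (2). The components of $\tau$ lie in the spaces $\bigotimes_jN_j^{a_j}$ with $\sum a_j=0$, and they are integral by (N3). By $H_1(\eta)$ and (a), each of them satisfies the assumption of Lemma \ref{lem_Phi} (3). Hence $f(\tau)\geq0$. Lemma \ref{lem_transversal}, Lemma \ref{lem_Phi} (1) and the additivity of the degree give
\begin{equation}\label{eq_second}
0\leq\mu(f)\leq\sum_j\mu(V_j)+U+\eta-\delta_1\mu(S).
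\end{equation}
Multiply \eqref{eq_first} by $\delta_1\geq0$, add \eqref{eq_second}, and use (c).
\end{proof}

\subsection{The upper bound}\label{sec_upper}
Now $F$ and $K$ are again arbitrary, and $k=\breve F$.

\begin{proposition}\label{prop_tensor}
Every semi-stable integral tensor over $(k,K)$, with $\dim V_j=r_j$, satisfies $\sum_{j\geq0}\mu(V_j)\geq-c(\br)$.
\end{proposition}

\begin{proof}
In characteristic $0$ this is Lemma \ref{lem_invariant}. So let $F$ have characteristic $p$.

Suppose $\pi\notin K^p$. We claim that $H_n((m+1)\delta_n)$ holds for every $n\geq1$. Let $t$ be a non-zero integral tensor over $(k_n,K_n)$. Each subspace of $V_j\otimes k_\infty$ is defined over some $k_i$, so it has a well defined degree by (N1). By Lemmas \ref{lem_connection} (2) and \ref{lem_delta}, its slope is at most
\[
\mu_{\max}(V_j)+(p-1)\sum_{i>n}\delta_i\leq\mu_{\max}(V_j)+\delta_n.
\]
Let $M>\sum_j\mu_{\max}(V_j)+(m+1)\delta_n$. Lemma \ref{lem_reduction}, applied over $k_\infty$, gives a semi-stable reduction with $\sum_j\mu(V_j^*)<M$. It is defined and integral over some $(k_i,K_i)$, so $M>0$ by Lemma \ref{lem_invariant}. This proves the claim.

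Now apply Proposition \ref{prop_step} to $(k_i,K_i)$ for $i=n-1,\ldots,0$. We obtain the assertion up to an error $(m+1)\delta_n$, which tends to $0$ as $n\to\infty$.

Suppose $\pi\in K^p$. There is something to prove only if all the coefficients $\chi(\sum_jh_i(r_j))$ vanish. Let $\tilde K$ be the completion of $K(T)$ for the Gauss valuation with $v(T)=\Delta>0$. Taylor expansion $x(\pi)\mapsto x(\pi+T)$ is an embedding $\iota:k\to k[\![T]\!]\subset\tilde K$ with $v(\iota x-x)\geq\Delta$. The element $\iota\pi=\pi+T$ is not a $p$-th power, because the continuous derivation $d/dT$ of $\tilde K$ does not kill it.

Use $k$-bases to identify $V_j\otimes_{k,\iota}\tilde K$ with $V_{j,K}\otimes_K\tilde K$, and transport the norms. This does not change $\mu(V_j)$. It changes the coordinates of $t$ by elements of valuation $\geq\Delta$, so $t$ stays integral if $\Delta$ is large. The previous case, applied to $\iota$, gives $\sum_j\mu(V_j)\geq0$.
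\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (1)]
Let $D_0$ be the dual of the first step of $\FHN(D)$, so that $\rho_{\max}(D_0)=-\rho_{\max}(D)$. The inclusion $D_0^\vee\subset D$ is a non-zero integral tensor $t\in D_0\otimes\cdots\otimes D_m$ fixed by $\phi$. Let $M>\sum_{j\geq0}\rho_{\max}(D_j)$. Apply Lemma \ref{lem_reduction} to the functions $A\mapsto\rho(A)\dim A$ on subisocrystals. We get a semi-stable integral tensor $t^*\in\bigotimes_jD_j^*$, fixed by $\phi$, with $\sum_j\rho(D_j^*)<M$.

As in \cite[\S~2.3]{CT}, we now use the Newton filtration together with its opposite. The slope decompositions of the $D_j^*$ define two tuples $f^\pm$, which give the weight $\pm\lambda$ to the isoclinic part of slope $\lambda$. Being fixed by $\phi$, the tensor $t^*$ lies in the part of slope $0$. So $f^\pm(t^*)=0$, and semi-stability gives $\pm\sum_j\nu(D_j^*)\geq0$. By Proposition \ref{prop_tensor},
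\[
M>\sum_j\rho(D_j^*)=\sum_j\mu(D_j^*)\geq-c(\br).
\]
This proves \eqref{eq_main}.

Put $\mathcal G=\bigotimes_j\FHN(D_j)$, and assume $c=c(\br)<\infty$. Apply \eqref{eq_main} to the graded pieces of the $\FHN(D_j)$ and to their duals. By (N3), the Harder-Narasimhan slopes of $\gr^a_{\mathcal G}D$ lie in $[a-c,a+c]$. Hence $\FHN(D)^{\geq a+c}\subset\mathcal G^{\geq a}\subset\FHN(D)^{\geq a-c}$ for all $a$.
\end{proof}

\section{Optimality of the constant}\label{sec_optimal}

A normed space $V$ over $(F,K)$ gives a normed isocrystal $(V\otimes_F\breve F,1\otimes\sigma)$ with the same subobjects and the same slopes. So we take $k=F$ and construct normed spaces.

\subsection{The extremal objects}
In the setting of \S~\ref{sec_delta}, for $n\geq0$ and $0\leq h\leq p-1$ put
\[
P_{n,h}=k_n\oplus k_n\pi_{n+1}\oplus\cdots\oplus k_n\pi_{n+1}^h\subset k_{n+1}.
\]
The absolute value of $K_{n+1}$ is a norm on $P_{n,h}\otimes_kK\subset K_{n+1}$. These spaces are analogues of Frobenius direct images on curves (cf. \cite{MP}, \cite{Sun}).

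\begin{lemma}\label{lem_P}
The normed space $P_{n,h}$ over $(k,K)$ is semi-stable of slope
\[
\tfrac12\big((p-1)(\delta_1+\cdots+\delta_n)+h\delta_{n+1}\big).
\]
\end{lemma}

\begin{proof}
Let $n=0$, and let $A\subset k_1$ be a $k$-subspace of dimension $s$. The Wronskian $\det(\partial_1^{i-1}x_j)_{1\leq i,j\leq s}$ defines a $K$-linear map $\det A_K\to K_1$. By Lemma \ref{lem_delta} its norm is at most $\exp(\binom s2\delta_1)$. On a $k$-basis of $A$ the Wronskian is non-zero, because $k$ is the field of constants of $k_1$. Being in $k_1^\times$, it has absolute value $1$. Hence $\mu(A)\leq(s-1)\delta_1/2$. On the other hand, for $y\in K$,
\[
1\wedge\pi_1\wedge\cdots\wedge\pi_1^h=1\wedge(\pi_1-y)\wedge\cdots\wedge(\pi_1-y)^h,
\]
so $\mu(P_{0,h})\geq h\,v(\pi_1-y)/2$. Taking the supremum over $y$ settles the case $n=0$.

A normed space $E$ over $(k_1,K_1)$ is also a normed space over $(k,K)$. This change of base field adds $\mu(P_{0,p-1})=(p-1)\delta_1/2$ to the slope: by additivity it is enough to check this in dimension one, where $E\simeq k_1(\lambda)$. The group $k_1^\times$ acts on $E$ by isometries, so the Harder-Narasimhan filtration over $k$ consists of $k_1$-subspaces. Hence the change of base field preserves semi-stability. The lemma follows by induction on $n$.
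\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (2)]
In characteristic $0$ there is nothing to prove. Suppose that $F$ has characteristic $p$ and $\pi\notin K^p$. Let $p^{n_j}\leq r_j<p^{n_j+1}$ and $P_j=P_{n_j,h_{n_j+1}(r_j)}$. Then $P_j$ is semi-stable of slope $\gamma(r_j)$ and of dimension $\leq r_j$. Put $n=\max n_j$ and $h=\min(p-1,\sum_jh_{n+1}(r_j))$. Multiplication in $k_{n+1}$ is a non-zero morphism
\[
P_1\otimes\cdots\otimes P_m\longrightarrow P_{n,h}.
\]
By Lemma \ref{lem_P} its target is semi-stable of slope $\sum_j\gamma(r_j)-c(\br)$. Dualizing, we get
\[
\mu_{\max}\Big(\bigotimes_jP_j^\vee\Big)\geq\sum_j\mu(P_j^\vee)+c(\br).
\]
It remains to add to $P_j^\vee$ one-dimensional summands of the same slope until the dimension is $r_j$.

Suppose $\pi=y^p$ with $y\in K$. Then $k_1\otimes_kK=K[T]/(T^p)$, where $T=\pi_1-y$. For $\Delta>0$, give this ring the norm for which the $T^i$ are orthogonal of norm $\exp(-i\Delta)$. This norm is submultiplicative, and $d/d\pi_1$ has norm $\leq\exp(\Delta)$. A non-zero element of $k_1$ has norm $\geq1$, since its constant term lies in $k(y)^\times$. So the case $n=0$ of Lemma \ref{lem_P} holds with $\Delta$ in place of $\delta_1$, by the same proof. The argument above, applied to the $P_{0,h_1(r_j)}$, produces an error $\geq\chi(\sum_jh_1(r_j))\Delta$. If $c(\br)=\infty$, this coefficient is positive, because $h_i\leq h_1$. Let $\Delta$ tend to infinity. If $c(\br)<\infty$, then $c(\br)=0$ and any semi-stable $D_j$ will do.
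\end{proof}

\subsection{Compatibility with tensor products}

\begin{corollary}\label{cor_criterion}
\begin{enumerate}
\item The filtration $\FHN$ of normed isocrystals is compatible with tensor products if and only if the residue field of $K$ is separable over $F$.
\item If it is not separable, compatibility holds for all objects of ranks $r_1,\ldots,r_m$ if and only if $\sum_j(\min(r_j,p)-1)\leq p-1$.
\item The best constant in \eqref{eq_main} which is independent of the ranks is $\frac12(m-1)(p-1)\sum_i\delta_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
In characteristic $p$, the residue field is separable over $F$ if and only if it does not contain a $p$-th root of $\pi$, that is, if and only if $\delta_1=0$. All $\delta_i$ then vanish by Lemma \ref{lem_delta}. The three assertions can now be read off from Theorem \ref{thm_main} and the formula for $c$.
\end{proof}

\begin{example}\label{ex_BdR}
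In characteristic $p$ we have $\BdR=C(\!(\pi-\zeta)\!)$, where $C$ is algebraically closed and $\zeta$ is the image of $\pi$ in $C$. Normalize $v(\pi-\zeta)=1$. Then $K_i=C(\!(\pi_i-\zeta^{1/p^i})\!)$ and $\delta_i=p^{-i}$. For $r\leq s$ and $p^n\leq r<p^{n+1}$, put $a=\lfloor r/p^n\rfloor$ and $b=\min(p,\lfloor s/p^n\rfloor)$. The largest error in ranks $r,s$ is
\[
c(r,s)=\frac12\Big(1-\frac1{p^n}+\frac{(a+b-p-1)_+}{p^{n+1}}\Big).
\]
\end{example}

\section{Two variants}

For $\pi\notin K^p$, the proof of Theorem \ref{thm_main} (1) used the norms and the numbers $\delta_i$ only through the following inputs, at each level of the tower:
\begin{itemize}
\item the properties (N1)--(N3) and Lemma \ref{lem_invariant};
\item Lemma \ref{lem_connection} (1);
\item the inequalities $0\leq p\delta_{i+1}\leq\delta_i<\infty$.
\end{itemize}
In this section we verify them in two other situations.

\subsection{Isocrystals with lattices}
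Let $F$ have characteristic $p$, and let $K$ be discretely valued with maximal ideal $\mathfrak m$. As in \cite[\S~2.4]{CT}, let $\mathbf{BunIsoc}^K_{\breve F|F}$ be the category of isocrystals $D$ with an $\cO_K$-lattice in $D_K$. We view them as normed isocrystals through the gauge norm. If $\pi\notin K^p$, put
\[
\delta_i^\circ=-\min\{v(\partial_ix)\mid x\in\cO_{K_i}\},
\]
and define $c^\circ(\br)$ like $c(\br)$, with $\delta_i^\circ$ in place of $\delta_i$.

\begin{theorem}\label{thm_lattice}
\begin{enumerate}
\item Assume $\pi\notin K^p$. On $\mathbf{BunIsoc}^K_{\breve F|F}$, Theorem \ref{thm_main} (1) holds with the constant $c^\circ(\br)$. This constant is attained if all $r_j$ are powers of $p$. Hence the best constant independent of the ranks is $\frac12(m-1)(p-1)\sum_i\delta_i^\circ$.
\item The filtration $\FHN$ on $\mathbf{BunIsoc}^K_{\breve F|F}$ is compatible with tensor products if and only if $\pi$ is not a $p$-th power in $\cO_K/\mathfrak m^2$.
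\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\epsilon_i$ be the positive generator of $v(K_i^\times)$. Choose $y\in K_{i-1}$ such that $z=\pi_i-y$ has valuation $\delta_i$. There are two possibilities.
\begin{itemize}
\item Suppose $\delta_i=v(\lambda)$ with $\lambda\in K_{i-1}$. By maximality, the residue of $x=z/\lambda$ is not in the residue field of $K_{i-1}$. So $\epsilon_i=\epsilon_{i-1}$ and $\cO_{K_i}=\cO_{K_{i-1}}[x]$, and $\delta_i^\circ=-v(\partial_ix)=\delta_i$.
\item Otherwise $\epsilon_i=\epsilon_{i-1}/p$, and we call step $i$ ramified. There is a uniformizer $x=\lambda z^a$ with $\lambda\in K_{i-1}$ and $0<a<p$. Again $\cO_{K_i}=\cO_{K_{i-1}}[x]$, and $\delta_i^\circ=-v(\partial_ix)=\delta_i-\epsilon_i$.
\end{itemize}
We have $\delta_i^\circ\geq0$ because $\partial_i\pi_i=1$. We check that $p\delta_{i+1}^\circ\leq\delta_i^\circ$. If step $i$ is not ramified, or if steps $i$ and $i+1$ are both ramified, this follows at once from $p\delta_{i+1}\leq\delta_i$. In the remaining case $p\delta_{i+1}\in p\epsilon_i\Z$ and $\delta_i\in\epsilon_i\Z\setminus p\epsilon_i\Z$, so $p\delta_{i+1}\leq\delta_i-\epsilon_i$.

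Gauge norms are stable under subquotients, duals, tensor products and extension of scalars. If $\lambda\in K_1$ has valuation $\delta_1^\circ$, then $\lambda\nabla$ preserves $\Xi\otimes\cO_{K_1}$ for every lattice $\Xi\subset V_K$. So Lemma \ref{lem_connection} (1) holds for gauge norms with $\delta_1^\circ$. This gives the upper bound.

For optimality, equip $k_n$ with the lattice $\cO_{K_n}\subset k_n\otimes_kK$. It is semi-stable over $k$, since $k_n^\times$ acts by automorphisms. Let $x$ be the generator of $\cO_{K_1}$ found above. The Wronskian of $1,x,\ldots,x^{p-1}$ is $(\partial_1x)^{p(p-1)/2}$ times that of $1,\pi_1,\ldots,\pi_1^{p-1}$. Hence $k_1$ has slope $(p-1)\delta_1^\circ/2$. Regarding $\cO_{K_1}$-lattices as $\cO_K$-lattices adds this number to all slopes, as one checks in dimension one. By induction, $k_n$ has slope $\frac{p-1}2\sum_{i\leq n}\delta_i^\circ$. If $r_j=p^{n_j}$, the dual of the multiplication $\bigotimes_jk_{n_j}\to k_{\max n_j}$ gives the error $c^\circ(\br)$, as in Section \ref{sec_optimal}.

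(2) If $\pi\in K^p$, compatibility fails by the examples of Section \ref{sec_optimal} with $\Delta\in v(K^\times)$. If $\pi\notin K^p$, then by (1) it holds if and only if $\delta_1^\circ=0$. By the formulas above, this means $p\delta_1\leq\epsilon_0$, that is, $v(\pi-y^p)\leq\epsilon_0$ for all $y\in K$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item In Example \ref{ex_BdR} all $\delta_i^\circ$ vanish. We thus recover the tensor product theorem of Pink and Hartl (\cite{Pin}, \cite[Theorem 2.2.5]{Har}).
\item For lattices, we have not determined the best constant in given ranks when these are not powers of $p$.
\end{enumerate}
\end{remark}

\subsection{Vector bundles on curves}
Let $X$ be a smooth projective connected curve of genus $g\geq1$ over an algebraically closed field of characteristic $p$.

\begin{theorem}\label{thm_curve}
Vector bundles $V_1,\ldots,V_m$ on $X$ of ranks $r_1,\ldots,r_m$ satisfy
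\[
\mu_{\max}\Big(\bigotimes_jV_j\Big)\leq\sum_j\mu_{\max}(V_j)+(g-1)\sum_{i\geq1}\frac{\big(\sum_jh_i(r_j)-(p-1)\big)_+}{p^i}.
\]
For every $X$ and all ranks, equality holds for some $V_j$.
\end{theorem}

\begin{proof}
Let $k$ be the function field of $X$, choose $\pi\in k\setminus k^p$, and let $X_i$ be the curve with function field $k_i=k(\pi^{1/p^i})$. In Section \ref{sec_main}, replace normed spaces over $k_i$ by vector bundles on $X_i$, with degrees divided by $p^i$. Replace integral vectors by global sections, and $V(\delta_i)$ by $V\otimes\Omega_{X_i}$. Thus $\delta_i=(2g-2)/p^i$, and the constant in the statement is $c(\br)$.

The analogues of (N1)--(N3) are clear. In Lemma \ref{lem_invariant}, $P(t)$ is a non-zero section of $\bigotimes_j(\det V_j)^{d/\dim V_j}$, which gives the conclusion. The morphism in Lemma \ref{lem_connection} (1) is the second fundamental form for the canonical connection. The upper bound follows.

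For optimality we may assume $g\geq2$. We use two known results, stated with the usual degree.
\begin{itemize}
\item Direct image by Frobenius preserves semi-stability (\cite{MP}, \cite{Sun}).
\item Let $G$ have rank $r$, let $0<s<r$, and assume $s\deg G\equiv s(r-s)(g-1)\bmod r$. Then $G$ has a subbundle of rank $s$ and slope $\geq\mu(G)-\frac{r-s}r(g-1)$ (Hirschowitz, see \cite[Theorem 2.1]{LP}).
\end{itemize}

Let $\varphi:X_{n+1}\to X_n$ and $\psi_n:X_n\to X$ be the projections. Take a line bundle $L_n$ on $X_{n+1}$ of usual degree $1-g$. Then $\varphi_*L_n$ has rank $p$ and usual degree $(p-2)(g-1)$. As in \cite[\S~2]{LP}, it has a subbundle $E_n$ of rank $2$ and degree $\geq0$; for $p=2$ this is $\varphi_*L_n$ itself. Put $Q_{n,H}=\mathrm{Sym}^HE_n$ for $0\leq H<p$, and $Q_{n,H}=\varphi_*L_n^H$ for $H\geq p$.

For $H<p$ the map $\mathrm{Sym}^HE_n\to\varphi_*L_n^H$ is injective, because an element of $k_{n+1}\setminus k_n$ has degree $p$ over $k_n$. For a subsheaf $A\subset\varphi_*L_n^H$ of rank $s$, the Wronskian is a non-zero map $\varphi^*\det A\to L_n^{Hs}\otimes\Omega_{X_{n+1}}^{s(s-1)/2}$. So the normalized slope of $A$ is at most $(s-1-H)\delta_{n+1}/2$. It follows that $Q_{n,H}$ is semi-stable of normalized slope $-\chi(H)\delta_{n+1}$ for every $H$. By Riemann-Roch, $\psi_{n*}$ adds $\frac{p-1}2\sum_{i\leq n}\delta_i$ to normalized slopes.

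Let $n_j$ and $n$ be as in Section \ref{sec_optimal}. Put $a_j=h_{n_j+1}(r_j)$, $P_j=\psi_{n_j*}Q_{n_j,a_j}$ and $H=\sum_jh_{n+1}(r_j)$. Let $L$ be the tensor product of the pull-backs to $X_n$ of the $L_{n_j}^{a_j}$ with $n_j<n$. Its normalized degree is $-\frac12\sum_{n_j<n}a_j\delta_{n_j+1}$. Multiplication of sections is a non-zero map
\[
P_1\otimes\cdots\otimes P_m\longrightarrow\psi_{n*}(L\otimes Q_{n,H}).
\]
The $P_j$ are semi-stable of rank $\leq r_j$, and the target is semi-stable of slope $\sum_j\mu(P_j)-c(\br)$. We obtain equality by taking for $V_j$ the direct sum of $P_j^\vee$ and line bundles of very negative degree.
\end{proof}

\end{document}
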